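\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{{\cal F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{Sharp limits on Granger causality for circular variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this letter we bound, from above and from below, the Granger
causality that a noisy phase oscillator exerts on the rest of a
network. The bounds hold for arbitrary smooth couplings, involve only
equal-time averages, and have the form of the Riccati equation of
linear filtering. For identical Kuramoto oscillators with coupling
$\beta$ and noise $D$, on any undirected graph, we prove that the
causality sent by a node per unit time never exceeds
$\beta I_0(\beta/D)/[2I_1(\beta/D)]$, and we find its limit at large
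degree. This establishes the saturation that Angelini, Pellicoro and
Stramaglia observed in simulations. On directed networks saturation
fails, and a hub with few inputs obeys a square-root law instead. On
stars we obtain the exact crossover between the two laws.
\end{abstract}

\maketitle

Phases are the natural coordinates of rhythmic systems, and networks
of noisy phase oscillators are a standard model for populations of
cells, neurons and superconducting junctions \cite{kura}. Given a
record of the phases, one wants to know which units drive which, and
how the wiring distributes information among them. Hubs raise the most
basic question: does a unit with many links send more information than
a unit with few?

Granger causality \cite{granger} measures how much the forecast of one
signal deteriorates when the past of another is withheld. Angelini,
Pellicoro and Stramaglia \cite{aps} extended it to circular variables
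through a regression on Fourier features. Their simulations indicated
that the index ignores mediated influences. They also indicated that,
on preferential attachment graphs of $50$ identical oscillators, the
causality leaving a node levels off with its degree, and that hubs
receive more than they send. They read this as a law of diminishing
marginal returns. Later simulations found related effects, with the
opposite asymmetry, in threshold and Ising models \cite{marinazzo}, and
a diminishing role of hubs has been argued for tree-like networks of
discrete units \cite{quax}. For the closely related transfer entropy
\cite{schreiber}, there are exact formulas for Gaussian diffusions
\cite{newton}, and weak-coupling expansions that account for the degree
\cite{novelli} or for bilinear interactions \cite{das}. In general the
transfer entropy rate lies between the learning rate and its own
memoryless version \cite{hartich}; the former vanishes in equilibrium,
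and neither displays the dependence on the degree. To our knowledge the
saturation has not been proved, its level has not been computed, and
it is not known on which networks it occurs.

Here we address these three points. We first prove two-sided bounds
for arbitrary nonlinear networks, with feedback and without detailed
balance. We then apply them to Kuramoto systems, where they turn out to
be asymptotically exact. All results are analytical, and none requires
weak coupling or weak noise.

We work with $n$ phases obeying
\begin{equation}\label{model}
d\theta_i=b_i(\theta)\,dt+\sqrt{2D}\,dW_i ,
\end{equation}
where $D>0$, the $W_i$ are independent Wiener processes and the $b_i$
are smooth periodic functions. The process is stationary. Its density
$p$ is smooth and positive, and $\av{\cdot}$ denotes averages over $p$.
The Kuramoto model on a directed graph is
\begin{equation}\label{kuramoto}
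b_i=\omega_i+\beta\sum_{l\to i}\sin(\theta_l-\theta_i),\qquad\beta>0 .
\end{equation}

With one lag, the index of \cite{aps} is the fraction of the variance
of the increment of $\theta_i$ that is explained by Fourier features of
all the phases, but not by the features free of $\theta_j$. At sampling
interval $h$, the increment has conditional mean $hb_i+O(h^2)$ and
variance $2Dh+O(h^2)$. If the features span $b_i$, the large-sample
value of the index is therefore
\[
C(j\to i)=\frac{h}{2D}\av{(b_i-P_0b_i)^2}+O(h^2),
\]
where $P_0$ projects, in $L^2(p)$, on the features free of $\theta_j$.
We study the coefficient of $h$. We call it $c_{\rm pair}(j\to i)$ when
the features are the sines and cosines of $\sum_l\ell_l\theta_l$ with
$\sum_l|\ell_l|\le2$, the truncation suited to (\ref{kuramoto}). If all
modes are used, and the forecaster also knows the other phases over a
window of length $\tau\ge0$, it becomes
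\begin{equation}\label{def}
c_\tau(j\to i)=\frac1{2D}\,\E\,\Var\big(b_i(\theta(\tau))\,\big|\,\F_\tau\big),
\qquad
\F_\tau=\sigma\{\theta_l(t):\ l\ne j,\ 0\le t\le\tau\}.
\end{equation}
By stationarity $c_\tau$ decreases to a limit $c_\infty$, and
$c_\infty\le c_\tau\le c_0\le c_{\rm pair}$. We write
$c_\tau^{\out}=\sum_{i\ne j}c_\tau(j\to i)$, and abbreviate
$c=c_\infty^{\out}$. The quantity $c/2$ is the transfer entropy rate
from $\theta_j$ to the rest of the network \cite{duncan}.

Fix the sender $j$, and let a prime denote $\partial/\partial\theta_j$.
Define
\[
g=(b_i')_{i\ne j},\qquad G=|g|^2,\qquad R=-b_j',\qquad
\bar R=\av{R\,|\,\theta_l,\ l\ne j}.
\]
Thus $G$ measures the sensitivity of the other oscillators to
$\theta_j$, and $R$ is the rate at which $\theta_j$ is restored after a
displacement. In a linear system $G$ and $R$ are constant, and the
Kalman--Bucy filter gives the Riccati equation $c^2+2cR=G$. Our main
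result says how much of this equation survives nonlinearity.

\medskip\noindent{\bf Theorem 1.} {\it For every system (\ref{model}),
$c+2\av R\ge0$ and the following hold.

(a) For every $r>0$, with $z_+=\max(z,0)$,
\begin{equation}\label{upper}
2rc\le\av G+\av{(R-\bar R)^2}+\av{(r-\bar R)_+^2}.
\end{equation}
In particular
\begin{equation}\label{riccati}
c\le\sqrt{\av G+\av{R^2}}-\av R,\qquad\mbox{that is,}\qquad
c^2+2c\av R\le\av G+\Var R .
\end{equation}

(b) In the opposite direction,
\begin{equation}\label{lower}
\av{\sqrt G}\le\sqrt{c^2+2c\av R}+\big(2Dc\,\av{|g'|^2}\big)^{1/4}.
\end{equation}

(c) For each $i\ne j$, $\av{g_i}^2\le c_\infty(j\to i)\,(c+2\av R)$.
For each $\tau\in[0,\infty]$, $c_\tau(j\to i)=0$ if and only if $b_i$
does not depend on $\theta_j$.}

\medskip
The last statement is the distinction between direct and mediated
influences, tested in \cite{aps} on three oscillators. The proof starts
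from the entropy balance of Mayer-Wolf and Zakai \cite{mwz}. The lower
bounds are Cram\'er--Rao arguments in the spirit of \cite{bz}. The step
that we believe to be new is to close the entropy balance with a second
one, for the Fisher information of the nonlinear filter. It adapts the
dissipation formula known for the heat equation \cite{mckean}.

\medskip\noindent{\it Proof.} Let $\rho=\rho_t(x)$ be the conditional
density of $\theta_j(t)$ given $\F_t$. Write $\rho[f]$ for the average
of $f$ over $\theta_j=x$ with weight $\rho$, the other phases taking
their values at time $t$. For a function of the phases,
$\E\rho[f]=\av f$. The density is smooth and positive \cite{smooth}. Put
\[
s=\rho'/\rho,\qquad v=b_j-Ds,\qquad e_i=b_i-\rho[b_i]\quad(i\ne j),
\qquad \hat R=\rho[R].
\]
Then $e'=g$, $\E\rho[|e|^2]=2Dc_t^{\out}$, and integration by parts
reads $\rho[f']=-\rho[fs]$. The Kushner--Stratonovich equation
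\cite{filter} is
\begin{equation}\label{ks}
d\rho=-(\rho v)'\,dt+(2D)^{-1/2}\rho\sum_{i\ne j}e_i\,d\nu_i ,
\end{equation}
where the innovations $\nu_i$ are independent Wiener processes.

We first follow the Fisher information, $y=D\rho[s^2]$. To second
order, a perturbation $\delta\rho=\rho f$ changes $\rho[s^2]$ by
$-\rho[(s^2+2s')f]+\rho[f'^2]$. Since $\rho\,(s^2+2s')'=2(\rho s')'$,
\[
\int(s^2+2s')(\rho v)'\,dx=-2\int v\,(\rho s')'\,dx=2\rho[v's'] .
\]
It\^o's formula thus shows that $dy$ is $B\,dt$ plus the increment of a
local martingale, with $B=2D\rho[v's']+\frac12\rho[G]$. Let $q=-Ds'$,
so that $\rho[q]=y$ and $v'=q-R$. Then
$D\rho[v's']=-\rho[q(q-R)]$, and
\[
\rho[q(q-R)]=y(y-\hat R)+\Var_\rho(q-R/2)-\tfrac14\Var_\rho R .
\]
Hence
\begin{equation}\label{drift}
B\le-2y(y-\hat R)+\tfrac12Q,\qquad Q=\rho[G]+\Var_\rho R .
\end{equation}
The variables $y_0$, $Q$ and $\hat R$ are bounded, so $B\le M-y$ for
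some constant $M$. The local supermartingale $e^t(y_t-M)$ is bounded
below on bounded time intervals, and is therefore a supermartingale.
It follows that $\sup_t\E y_t<\infty$.

Next we follow the entropy $H=-\rho[\log\rho]$. By (\ref{ks}), and
because $\rho[v']=y-\hat R$,
\[
dH=\Big(y-\hat R-\frac{\rho[|e|^2]}{4D}\Big)dt
-(2D)^{-1/2}\sum_{i\ne j}\rho[e_i\log\rho]\,d\nu_i .
\]
Since $\max\rho\le1+\int|\rho'|\,dx\le1+\sqrt{y/D}$, the quantity
$\rho[|\log\rho|]$ is at most a constant times $1+\sqrt y$. So $\E H$
is bounded in time and the stochastic integral has zero mean.
Averaging over time gives
\begin{equation}\label{entropy}
\lim_{T\to\infty}\frac1T\int_0^T\E y_t\,dt=\frac c2+\av R .
\end{equation}
In particular $c+2\av R\ge0$.

To prove (a), let $\Phi(0)=0$ and $d\Phi/dy=\min(1,r/y)$. This
function is nonnegative, increasing and concave, so the second-order
term in It\^o's formula for $\Phi(y_t)$ is nonpositive. By
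(\ref{drift}), the drift of $\Phi(y_t)$ is at most
\begin{align*}
-2\min(y,r)(y-\hat R)+\tfrac12Q
&=-2r(y-\hat R)+2(r-y)_+(y-\hat R)+\tfrac12Q\\
&\le-2r(y-\hat R)+\tfrac12\big\{Q+(r-\hat R)_+^2\big\}.
\end{align*}
Subtracting the time integral of the last line from $\Phi(y_t)$ leaves
a local supermartingale that is bounded below on bounded intervals.
We take expectations, divide by the elapsed time and use
(\ref{entropy}):
\[
2rc\le\sup_t\E\big\{Q+(r-\hat R)_+^2\big\}
=\av G+\av{R^2}+\sup_t\E\,F(\hat R),\qquad F(z)=(r-z)_+^2-z^2 .
\]
The function $F$ is concave, and the conditional mean of $\hat R$ given
the other phases at time $t$ is $\bar R$. Jensen's inequality gives
$\E F(\hat R)\le\av{F(\bar R)}$, which is (\ref{upper}). Dropping the
positive part yields $2rc\le\av G+\av{(r-R)^2}$. Optimizing over $r$
gives the first form of (\ref{riccati}), and the second is equivalent
to it because $c+\av R\ge0$.

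For (b) and (c), let $w=(w_i)_{i\in I}$ be a Lipschitz function of the
phases with $|w|\le1$, where $I$ is a set of nodes not containing $j$.
Put $c_I=\sum_{i\in I}c_\infty(j\to i)$. Integration by parts gives
\begin{equation}\label{parts}
\av{w\cdot g}=-\E\rho[(w\cdot e)s]-\E\rho[w'\cdot e].
\end{equation}
By (\ref{entropy}) there are times $t_m\to\infty$ with
$\limsup_m\E y_{t_m}\le c/2+\av R$. Applying the Cauchy--Schwarz
inequality along these times,
\begin{equation}\label{test}
\av{w\cdot g}\le\sqrt{c_I(c+2\av R)}+\sqrt{2Dc_I\av{|w'|^2}} .
\end{equation}
Take all nodes $i\ne j$ and $w=g/\max(|g|,\lambda)$, the projection of
$g/\lambda$ on the unit ball. Then $|w'|\le|g'|/\lambda$ and
$w\cdot g\ge\sqrt G-\lambda/4$. Optimizing over $\lambda>0$ gives (b).
Taking $I=\{i\}$ and $w=\pm1$ gives the inequality in (c). If
$c_\tau(j\to i)=0$, then $c_\infty(j\to i)=0$, and (\ref{test}) with $w$
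proportional to $g_i$ forces $g_i\equiv0$. The converse is immediate
from (\ref{def}). \hfill$\square$

\medskip
We record one more identity. Let $s_0=p'/p$. From
$\E\rho[ss_0]=-\av{s_0'}=\av{s_0^2}$ we get
\begin{equation}\label{score}
D\,\E\rho[(s-s_0)^2]=\E y_t-D\av{s_0^2},\qquad\mbox{hence}\qquad
D\av{s_0^2}\le\frac c2+\av R .
\end{equation}
The inequality is the known bound on the learning rate \cite{hartich}.

Our first application is the setting in which saturation was observed,
with the preferential attachment graph replaced by an arbitrary one.
From now on the dynamics is (\ref{kuramoto}), and we write
\[
A(\kappa)=I_1(\kappa)/I_0(\kappa),\qquad K=\beta/D,\qquad a=A(K),
\qquad\varphi_i=\theta_i-\theta_j ,
\]
where $I_0$ and $I_1$ are modified Bessel functions.

\medskip\noindent{\bf Theorem 2.} {\it Let the graph be undirected, let
all frequencies be equal, and let $j$ have degree $k\ge1$. For every
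neighbour $i$ of $j$ and every $\tau\in[0,\infty]$,
\begin{equation}\label{link}
\frac{\beta a^2}{2k+1/(2a)}\le c_\tau(j\to i)\le\frac{\beta}{2ak},
\qquad
\frac{\beta a^2}{2k}\le c_0(j\to i)\le c_{\rm pair}(j\to i)\le\frac{\beta}{ak}.
\end{equation}
In particular $c^{\out}_\tau\le\beta/(2a)$ for every graph, degree and
memory. Moreover
\begin{equation}\label{limit}
c_\tau^{\out}=\frac\beta2\,
\frac{\sum_{i\sim j}\av{\cos^2\varphi_i}}{\sum_{i\sim j}\av{\cos\varphi_i}}
+O(k^{-1/2}),
\end{equation}
with a constant that depends only on $\beta$ and $D$. On any tree, the
leading term equals $(\beta/a-D)/2$.}

\medskip\noindent{\it Proof.} The density $p$ is the Gibbs measure of
the $XY$ model, proportional to $\exp[K\sum\cos(\theta_l-\theta_{l'})]$
with the sum over links. We use two classical facts about $XY$ models
with nonnegative couplings. Each $\av{\cos(\theta_l-\theta_{l'})}$ is
nondecreasing in each coupling (Ginibre's inequality \cite{ginibre}).
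For weights $\lambda_l\ge0$, the function
$t\mapsto\av{\exp(t\sum_l\lambda_l\cos\theta_l)}$ has only purely
imaginary zeros (the Lee--Yang theorem \cite{ly}). Removing all links
but one, the first fact gives $\av{\cos\varphi_i}\ge a$. Set
\[
S=K\sum_{l\sim j}e^{\ii\varphi_l},\qquad\kappa=|S|,\qquad
X={\rm Re}\,S=R/D,\qquad\mu=\av X\in[Kak,Kk].
\]
Here $s_0={\rm Im}\,S$ and $s_0'=-X$, so $\av{s_0^2}=\mu$. Also
$g_i=\beta\cos\varphi_i$ for $i\sim j$, and $\kappa$ does not depend on
$\theta_j$.

Let $\E_0$ denote the Gibbs average on the graph with $j$ deleted. By
rotation invariance,
\[
Z(t):=\E_0\exp\Big(tK\sum_{l\sim j}\cos\theta_l\Big)=\E_0I_0(t\kappa),
\qquad\av{e^{tX}}=Z(1+t)/Z(1).
\]
The function $Z$ is even and of exponential type, with $Z(0)=1$. By the
Lee--Yang theorem and Hadamard's factorization,
$Z(t)=\prod_\alpha(1+t^2/z_\alpha^2)$ with real $z_\alpha$. Hence
$\mu=\sum_\alpha2/(1+z_\alpha^2)$. As in \cite{newman}, differentiating
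$\log Z$ at $t=1$ bounds the cumulant of $X$ of order $m\ge2$ by
$2(m-1)!\sum_\alpha(1+z_\alpha^2)^{-m/2}\le(m-1)!\,\mu$. Thus
\begin{equation}\label{moments}
\Var X\le\mu,\qquad\av{(X-\mu)^4}\le3\mu^2+6\mu .
\end{equation}
The product also shows that $\log Z$ is concave in $t^2$. Its tangent
at $t=1$ gives
\begin{equation}\label{tangent}
Z(t)\le Z(1)\,e^{-\mu(1-t^2)/2}.
\end{equation}

Write $K\sum_{l\sim j}e^{\ii\theta_l}=\kappa e^{\ii\psi}$ and
$\alpha_i=\theta_i-\psi$. Given the other phases, $u=\theta_j-\psi$ has
density proportional to $e^{\kappa\cos u}$. The variables $\sin u$ and
$\cos u$ are then uncorrelated, with variances $V=A(\kappa)/\kappa$ and
$U=dA/d\kappa$. The product formula for $I_0$ shows that $V$ decreases
with $\kappa$, so $U\le V$. Since $\varphi_i=\alpha_i-u$,
\begin{equation}\label{exact}
c_0(j\to i)=\frac{\beta^2}{2D}\av{V\cos^2\alpha_i+U\sin^2\alpha_i}
\le\frac{\beta^2}{2D}\av V .
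\end{equation}
The law of the other phases is that of $\E_0$ reweighted by
$I_0(\kappa)/Z(1)$, and $I_1(\kappa)/\kappa=\int_0^1tI_0(t\kappa)\,dt$.
By (\ref{tangent}),
\[
\av V=\int_0^1t\,\frac{Z(t)}{Z(1)}\,dt\le\frac{1-e^{-\mu/2}}{\mu}
\le\frac1{Kak}.
\]
This proves $c_\tau(j\to i)\le\beta/(2ak)$. Non-neighbours contribute
nothing, so $c_\tau^{\out}\le\beta/(2a)$.

For $c_{\rm pair}$, approximate $\sin(\theta_j-\theta_i)={\rm Im}\,e^{-\ii\varphi_i}$
by $\lambda K\sum_{l\sim j}\sin(\theta_l-\theta_i)={\rm Im}(\lambda Se^{-\ii\varphi_i})$.
This combination of pair features is free of $\theta_j$, as are the
remaining terms of $b_i$. By (\ref{moments}),
$\av{|S|^2}\le\mu^2+2\mu$. With $\lambda=1/(\mu+2)$, the mean square
error is at most $\av{|1-\lambda S|^2}\le2/(\mu+2)$. Hence
$c_{\rm pair}(j\to i)\le\beta^2/(D\mu)\le\beta/(ak)$.

The first lower bound in (\ref{link}) follows from Theorem 1(c), with
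$\av{g_i}\ge\beta a$, $c\le\beta/(2a)$ and $\av R\le\beta k$. For the
second, (\ref{parts}) at $t=0$ with $w=1$ gives
$\av{g_i}^2\le2D\mu\,c_0(j\to i)$.

The leading term of (\ref{limit}) is $\av G/(2\av R)$. Note that
$\beta^2a^2k\le\av G\le\beta^2k$, and that $\mu$ is of order $k$. It
suffices to bound $c_0^{\out}$ from above and $c$ from below.

Given the other phases, the mean of $\cos^2\varphi_i$ is
$(1-V)\cos^2\alpha_i+V\sin^2\alpha_i\ge\cos^2\alpha_i-V$. Therefore
(\ref{exact}) yields
\[
2Dc_0^{\out}\le\av{GV}+\beta^2k\av{V^2+U}
\le\frac{\av G}{\mu}+\beta^2k\av{(V-1/\mu)_++V^2+U}.
\]
We have $V\le\min(1/2,1/\kappa)$, and $U=1-V-A(\kappa)^2=O(\kappa^{-2})$
by the expansion $A(\kappa)=1-1/(2\kappa)+O(\kappa^{-2})$. Since
$\kappa\ge X$, (\ref{moments}) shows that the event $\kappa<\mu/2$ has
probability $O(\mu^{-2})$. Outside this event,
$(V-1/\mu)_+\le2|X-\mu|/\mu^2$ and $V^2+U=O(\mu^{-2})$. The last
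average is thus $O(\mu^{-3/2})$, and
$c_0^{\out}\le\av G/(2\av R)+O(k^{-1/2})$.

For the other direction, integrate by parts as in (\ref{parts}), with
$g$ in place of $w$:
\[
\av G=-\E\rho[(g\cdot e)s_0]-\E\rho[(g\cdot e)(s-s_0)]-\E\rho[g'\cdot e].
\]
Along the times $t_m$ we have $\E\rho[|e|^2]\to2Dc=O(1)$. Since
$D\av{s_0^2}=\av R$, (\ref{score}) gives
$\limsup\E\rho[(s-s_0)^2]\le c/(2D)=O(1)$. Also
$|g|,|g'|\le\beta\sqrt k$. Hence
\[
\av G\le\sqrt{2Dc\,\av{Gs_0^2}}+O(\sqrt k).
\]
From $p''/p=s_0^2-X$ and (\ref{moments}),
$\av{Gs_0^2}=\av{GX}+\av{G''}\le\mu\av G+O(k^{3/2})$. It follows that
$c\ge\av G/(2\av R)-O(k^{-1/2})$, which proves (\ref{limit}).

On a tree the $\varphi_i$ are independent, with density proportional to
$e^{K\cos\varphi}$. So $\av{\cos\varphi_i}=a$ and
$\av{\cos^2\varphi_i}=1-a/K$, which gives the last claim.
\hfill$\square$

\medskip
The ceiling $\beta/(2a)$ is nearly optimal. As $D\to0$ one has
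$a\to1$, and (\ref{link}) gives $c_0(j\to i)\to\beta/(2k)$ on every
graph: each node divides the same amount $\beta/2$ equally among its
links. At any $D$, hubs of trees approach the fraction $1-a/K\ge1/2$ of
the ceiling. For the parameters $\beta=0.3$ and $D=0.1$ of \cite{aps},
$a\simeq0.81$, the ceiling is about $0.185$, and the limit on trees is
about $0.135$.

Incoming causality has no such ceiling. If $k_i$ is the degree of $i$,
(\ref{link}) gives
\[
\frac{\beta a^2}{2}\sum_{i\sim j}\frac1{k_i}\le
\sum_{i\sim j}c_0(i\to j)\le\frac{\beta}{2a}\sum_{i\sim j}\frac1{k_i}.
\]
A hub surrounded by nodes of low degree therefore receives an amount
proportional to $k$, while it sends a bounded amount. This is the
asymmetry reported in \cite{aps}.

Nor is the ceiling a product of fast sampling. By Girsanov's formula
\cite{filter}, the mutual information between $\theta_j(0)$ and $\F_h$,
given $\F_0$, equals
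\[
\frac1{4D}\sum_{i\ne j}\int_0^h
\E\big(\E[b_i|\theta_j(0),\F_t]-\E[b_i|\F_t]\big)^2dt
\le\frac12\int_0^hc_t^{\out}\,dt .
\]
By data processing, the one-lag transfer entropy from $j$ to the rest
of the network is at most $h\beta/(4a)$, for every sampling interval $h$.

Our second application is to directed networks with arbitrary
frequencies. Here $p$ is not known, but Theorem 1 still controls the
causality.

\medskip\noindent{\bf Theorem 3.} {\it In any Kuramoto network, with
any frequencies, a node with $k\ge1$ outgoing and $d$ incoming links
satisfies $c\le\beta(\sqrt{k+d^2}+d)$. If each of its targets has at
most $\Delta$ links, counting both directions, then with
$\gamma=D/(4D+\beta\Delta)$,
\begin{equation}\label{directed}
c\ge\min\Big\{\frac{\gamma^4\beta^2k}{32D},\
\beta\Big(\sqrt{d^2+\gamma^2k/4}-d\Big)\Big\}.
\end{equation}}

\noindent{\it Proof.} The upper bound is (\ref{riccati}) with
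$G\le\beta^2k$ and $|R|\le\beta d$. Now let $i$ be a target, with $k_i$
outgoing and $d_i$ incoming links. Applying (\ref{score}) and
(\ref{riccati}) to the node $i$,
\[
D\av{(\partial_i\log p)^2}\le\frac\beta2\Big(\sqrt{k_i+d_i^2}+d_i\Big)
\le\beta\Delta .
\]
Let $\chi=\av{\cos^2\varphi_i}$. Integration by parts in $\theta_i$
gives $1-2\chi=\av{\sin\varphi_i\cos\varphi_i\,\partial_i\log p}$.
Hence $1-4\chi\le(1-2\chi)^2\le\chi\beta\Delta/D$, that is,
$\chi\ge\gamma$. Consequently
$\av{\sqrt G}\ge\av G/(\beta\sqrt k)\ge\gamma\beta\sqrt k$. One of the
two terms on the right of (\ref{lower}) is then at least
$\gamma\beta\sqrt k/2$. Since $\av R\le\beta d$ and
$|g'|^2\le\beta^2k$, the two cases give the two entries of
(\ref{directed}). \hfill$\square$

\medskip
For targets of bounded degree, $c$ is thus exactly of order $\sqrt k$
whenever $d=O(\sqrt k)$. The output can stay bounded, at any memory,
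only if $d$ is at least a fixed fraction of $k$. Saturation is
therefore not a limit intrinsic to the oscillator. It requires enough
inputs to hold the hub in place, so that its phase becomes predictable
from the others.

The last application interpolates between the two regimes. It shows
that both sides of Theorem 1 are attained, constants included, also
without detailed balance.

\medskip\noindent{\bf Theorem 4.} {\it Let a hub send links to $k$
leaves, of which $d$ send a link back, with no other links and with
equal frequencies. As $d\to\infty$, uniformly in $k\ge d$,
\begin{equation}\label{star}
c=(1+o(1))\,\beta\Big[\sqrt{(1-a/K)\,k+a^2d^2}-ad\Big].
\end{equation}}

\noindent{\it Proof.} In the rotating frame we may take the frequencies
to be zero. The hub and the $d$ reciprocating leaves form an autonomous
reversible system. Its differences $\varphi_l$ are independent, with
density $f\propto e^{K\cos\varphi}$. Hence $\av R=\beta ad$,
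$\Var R=O(d)$ and $\av{(R-\av R)^4}=O(d^2)$.

We claim that $G/k\to\beta^2(1-a/K)$ in mean square. Let $\zeta$ be the
mean of $e^{\ii\theta_l}$ over the reciprocating leaves. Then
$\av{|\zeta-ae^{\ii\theta_j}|^2}\le1/d$. By reversibility,
$\E|\zeta(t)-\zeta(0)|^2\le2Dt\av{|\nabla\zeta|^2}=2Dt/d$. Therefore
\[
\E\big|e^{\ii\theta_j(t)}-e^{\ii\theta_j(0)}\big|^2=O\big((1+t)/d\big).
\]
Take one or two of the remaining leaves. Compare them on $[0,T]$ with
copies that have the same initial values and noises, but are driven by
the frozen phase $\theta_j(0)$. By Gronwall's lemma each leaf differs
from its copy by at most
$\beta e^{\beta T}\int_0^T|e^{\ii\theta_j(t)}-e^{\ii\theta_j(0)}|\,dt$,
which tends to zero in mean as $d\to\infty$. Given the state at time
$0$, the copies are independent elliptic diffusions on the circle. As
$T\to\infty$ their offsets from $\theta_j(0)$ converge in law to $f$,
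uniformly in the initial values. Let $d\to\infty$ and then
$T\to\infty$. By stationarity, the differences $\varphi$ of two such
leaves converge in law to independent variables with density $f$.
Their joint law does not depend on $k$ or on the pair chosen. Expanding
the square of $\sum_i[\cos^2\varphi_i-(1-a/K)]$, separately over the
two kinds of leaves, proves the claim.

Put $\Gamma=\beta^2(1-a/K)k$ and $J(z)=\sqrt{z+\av R^2}-\av R$, so that
(\ref{star}) reads $c\sim J(\Gamma)$. The function $J$ is increasing
and concave with $J(0)=0$. Hence $J((1+o(1))\Gamma)=(1+o(1))J(\Gamma)$.
The claim gives $\av G\sim\Gamma$ and $\av{\sqrt G}\sim\sqrt\Gamma$.

By (\ref{riccati}), $c=O(\sqrt k)$, so the last term of (\ref{lower})
is $O(k^{3/8})$. Thus $c^2+2c\av R\ge(1-o(1))\Gamma$, which is the lower
half of (\ref{star}).

For the upper half, pass to a subsequence along which $d/k$ converges.
If the limit is zero, then $\Var R=o(\Gamma)$ and (\ref{riccati})
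suffices. Otherwise $J(\Gamma)\sim\Gamma/(2\av R)$, and we use
(\ref{upper}) with $r=(1-\epsilon)\av R$. Define $\kappa$, $u$ and $U$
as in the proof of Theorem 2, for the reciprocating leaves, so that
$R=D\kappa\cos u$. Conditioning on those leaves alone gives
$\av{(R-\bar R)^2}\le D^2\av{\kappa^2U}=O(1)$. By Jensen's inequality,
\[
\av{(r-\bar R)_+^2}\le\av{(r-R)_+^2}
\le\frac{\av{(R-\av R)^4}}{\epsilon^2\av R^2}=O(\epsilon^{-2}).
\]
Hence $c\le(1+o(1))\Gamma/[2(1-\epsilon)\av R]$, and we let
$\epsilon\to0$. \hfill$\square$

\medskip
Formula (\ref{star}) gives $c\sim\beta\sqrt{(1-a/K)k}$ for
$1\ll d\ll\sqrt k$, and $c\sim\frac12(\beta/a-D)\,k/d$ for
$d\gg\sqrt k$. At $d=k$ it returns the limit on trees of Theorem 2.

In summary, the causality sent by a circular variable is confined, in
any smooth network, between two Riccati-type bounds built from
equal-time averages. For identical Kuramoto oscillators on undirected
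graphs this leads to a proof of the law of diminishing marginal
returns, with an explicit ceiling and an exact large-degree limit. On
directed graphs, a hub with few inputs follows a square-root law
instead. The theorems concern large-sample values. We have not treated
the finite samples and the finite integration step of \cite{aps}, and we
do not claim to reproduce their curves numerically. Which unequal
frequencies preserve the ceiling remains open. For data analysis, the
results carry a warning: in an undirected network of identical
oscillators each link leaving a hub has a causality of order $1/k$, so
any fixed threshold will miss the outgoing links of large enough hubs.

\begin{thebibliography}{99}
\bibitem{smooth} This is the usual gauge transformation of the Zakai
equation \cite{filter}. With $\theta_j$ replaced by $x$ in the $b_i$,
let $\Lambda_t(x)=(2D)^{-1}\sum_{i\ne j}\int_0^t(b_i\,d\theta_i-\frac12b_i^2\,dt)$.
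By Kolmogorov's criterion, $\Lambda$ and all its $x$-derivatives are
H\"older continuous in $(t,x)$. The unnormalized conditional density is
$e^\Lambda\tilde\rho$, where, path by path,
$\partial_t\tilde\rho=e^{-\Lambda}[D(e^\Lambda\tilde\rho)''-(b_je^\Lambda\tilde\rho)']$.
The initial datum is a conditional density of $p$, hence smooth and
positive. Schauder estimates and the maximum principle show that
$\tilde\rho$ stays so. It\^o's formula therefore applies to the
functionals in the text, up to localization.
\end{thebibliography}

\end{document}
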